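# Multiple Roots of the Alexander Polynomial and Left-Orderable Dehn Surgeries

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Suppose the Alexander polynomial $\Delta$ of a knot $K\subset S^3$ has a root $\omega$ on the unit circle. When does the abelian representation belonging to $\omega$ deform to $SL(2,\mathbb R)$-representations of the surgeries $S^3_r(K)$ of small slope $r$? Such representations, lifted to the universal cover of $SL(2,\mathbb R)$, make $\pi_1(S^3_r(K))$ left-orderable, as the L-space conjecture [BGW] predicts. The general results known so far require $\omega$ to be a simple root. In this paper we treat roots of arbitrary multiplicity.

Let $\Gamma$ be the knot group, with meridian $\mu$ and longitude $\lambda$. For $0<\theta<2\pi$ let $\rho_\theta$ be the abelian representation with $\rho_\theta(\mu)=\mathrm{diag}(e^{i\theta/2},e^{-i\theta/2})$. We regard it as a representation into $SU(1,1)\cong SL(2,\mathbb R)$. Call the root $\omega=e^{i\theta_0}$ **active** if $\rho_{\theta_0}$ is a limit of $SU(1,1)$-representations $\rho$ with $\rho(\lambda)\ne1$. An active root yields left-orderable surgeries for all slopes near $0$ (Theorem 6.1).

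Our main result, Theorem 5.1, says that $\omega$ is active in each of the following cases.

- The Levine–Tristram signature jumps at $\omega$, and $K$ is small, that is, its exterior contains no closed essential surface.
- The order of $\omega$ is odd, and the Alexander module is cyclic at $\omega$.
- The order of $\omega$ is odd, and $0$ is not a strict boundary slope of $K$.
- One of two conditions on the Hermitian forms of section 1 holds. The second of them can apply even when the signature does not jump.

Thus, if $K$ is small or has cyclic Alexander module, a nonzero signature function suffices for all small surgeries to be left-orderable.

Liu [Li, Conjecture 1.5] conjectured that all small nonzero surgeries on a nontrivial L-space knot have irreducible $SL(2,\mathbb R)$-representations that lift to the universal cover. We prove this for L-space knots that are small, or have tunnel number one, or do not have $0$ as a strict boundary slope. In particular it holds for every Berge knot. We do not prove the conjecture in full. The case that remains is described at the end of section 6.

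Our starting point is the method of Kirk and Klassen [KK]. At a degenerate point of an analytic path of flat connections, they put a nested sequence of Hermitian forms on the kernel of the signature operator. The first form is a cup product with the tangent to the path, the later ones are Massey products, and their signatures give the spectral flow.

We apply this construction to the path $\rho_\theta$, where a matrix can stand in for the operator. That matrix is the Hessian of a function
$$f_\tau(z)=S(z)+\tau Q(z),\qquad \tau=\cot(\theta/2),\quad z\in\mathbb C^n,$$
whose critical points are the nearby representations. The quadratic form $Q$ restricts to half the first Kirk–Klassen form, and it vanishes at every representation that kills $\lambda$. So if $\omega$ is not active, all nearby critical values are zero. A Conley index argument shows that this is incompatible with nonzero spectral flow, unless there is a whole family of representations with constant boundary holonomy. A separate, global argument uses the compactness of $SU(2)$ to show that, at a root of odd order, such families cannot account for all the deformations.

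Frohman and Klassen [FK] deformed $\rho_{\theta_0}$ at simple roots. Culler and Dunfield [CD] deduced left-orderability of small surgeries under a rigidity hypothesis on the $0$-surgery, and Herald and Zhang [HZ] removed that hypothesis. Both papers assume that the root is simple.

For multiple roots, Herald [He] and Heusener and Kroll [HK] obtained $SU(2)$-deformations whenever the signature jumps. Dunfield and Rasmussen [DR] obtained $SL(2,\mathbb R)$-representations for small knots with nonconstant signature. They also obtained large intervals of left-orderable slopes under further hypotheses, for example for two-bridge knots of nonzero signature. Liu [Li] obtained $SL(2,\mathbb R)$-deformations at every root of odd order, with no control of the boundary holonomy. That control is what we supply. Larger intervals are known for particular families; see [Tr] and [Zh].

Here is the plan. Section 1 defines the forms attached to a root. Section 2 constructs $f_\tau$. Section 3 compares its Conley index with the spectral flow. Section 4 produces, at a root of odd order, a real curve of characters on which the trace of $\mu$ is not constant. Section 5 proves the main theorem, and section 6 applies it to surgery.

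## 1. The forms attached to a root

Let $V$ be an $n\times n$ Seifert matrix of $K$, and let $J=V-V^T$, which is unimodular. For $\tau=\cot(\theta/2)$ put
$$H(\tau)=V+V^T-i\tau J=\frac{(1-e^{i\theta})V+(1-e^{-i\theta})V^T}{2\sin^2(\theta/2)} .$$
The signature of $H(\tau)$ is the Levine–Tristram signature $\sigma(e^{i\theta})$. Its determinant is $\Delta(e^{i\theta})$ times a nonvanishing analytic function.

Fix a root $\omega=e^{i\theta_0}$, let $\tau_0=\cot(\theta_0/2)$, and write $t=\tau-\tau_0$. By Rellich's theorem [Ka], $H(\tau)$ has an orthonormal basis of eigenvectors $e_\alpha(t)$, with eigenvalues $\nu_\alpha(t)$, all analytic in $t$. No $\nu_\alpha$ vanishes identically.

Following [KK, section 1], let $W_k$ be the span of those $e_\alpha(0)$ for which $\nu_\alpha(t)=O(t^k)$. Let $B_k$ be the Hermitian form on $W_k$ that is diagonal in this basis, with entries $\nu^{(k)}_\alpha(0)$. Then $W_1=\ker H(\tau_0)$, and $W_{k+1}$ is the radical of $B_k$. We call $\dim W_1$ the **nullity** of $\omega$. It equals $1$ exactly when the complexified Alexander module is cyclic at $\omega$. Put
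$$s_k=\sum_{j\ge k,\ j\text{ odd}}\operatorname{sign}B_j .$$

**Lemma 1.1.**

(a) *$B_1(z,z)=\langle -iJz,z\rangle$ for $z\in W_1$.*

(b) *Consider the eigenvalues that vanish to order at least $k$. For small $t>0$, the number that are negative at $-t$ exceeds the number that are negative at $t$ by $s_k$.*

(c) *The signature jumps by $\pm2s_1$ at $\omega$, and $s_1$ has the parity of the order of $\omega$ as a root of $\Delta$.*

*Proof.* For (a), differentiate $He_\alpha=\nu_\alpha e_\alpha$ and pair with $e_\beta(0)\in W_1$. Part (b) holds because an eigenvalue changes sign exactly when its order of vanishing is odd. The first half of (c) is the case $k=1$ of (b). Finally, the order of $\omega$ is $\sum_k k\cdot\operatorname{rank}B_k$, and rank and signature have the same parity. ∎

## 2. A generating function

Let $G=SU(1,1)$ and let $T\subset G$ be the diagonal circle. Write elements of the Lie algebra $\mathfrak g$ as
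$$(h,z)=\begin{pmatrix} ih&z\\ \bar z&-ih\end{pmatrix},\qquad h\in\mathbb R,\ z\in\mathbb C .$$
The form $(h,z)\cdot(h',z')=\operatorname{Re}(z\bar z')-hh'$ is invariant, and $\rho_\theta(\mu)$ acts by $(h,z)\mapsto(h,e^{i\theta}z)$. Every representation near $\rho_{\theta_0}$ is conjugate, by an element near $1$, to one that sends $\mu$ into $T$.

Let $\Sigma$ be a Seifert surface with matrix $V$, and let $C$ be the knot exterior cut open along $\Sigma$. Take the base point on $\partial\Sigma$. Let $c_1,\dots,c_n$ be free generators of $\pi_1\Sigma$, and let $x_1,\dots,x_n\in\pi_1C$ represent the dual basis of $H_1(C)$. The two push-offs give homomorphisms $\gamma\mapsto\gamma^\pm$ from $\pi_1\Sigma$ to $\pi_1C$, and $\lambda^+=\lambda^-$. With suitable orientations,
$$\Gamma=\langle \pi_1C,\ \mu\mid \mu c_i^+\mu^{-1}=c_i^-\rangle,\qquad [c_i^+]=\sum_jV_{ij}[x_j],\qquad [c_i^-]=\sum_jV_{ji}[x_j].$$
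Note that $\rho_\theta$ is trivial on $\pi_1C$.

**Lemma 2.1.** *For each small $X\in\mathfrak g^n$ there is a unique representation $\varrho_X:\pi_1C\to G$ near the trivial one with $\varrho_X(x_i)=\exp X_i$. It depends analytically and $T$-equivariantly on $X$.*

*Proof.* The manifold $C$ has the homotopy type of a 2-complex of Euler characteristic $1-n$. So $\pi_1C$ has a presentation with generators $x_1,\dots,x_n,y_1,\dots,y_m$ and $m$ relators. Since the $x_i$ generate $H_1(C)$, the matrix of exponent sums of the $y_j$ in the relators is invertible. Apply the implicit function theorem. ∎

We identify representations of $\pi_1\Sigma$ near the trivial one with small $A\in\mathfrak g^n$, by $A_i=\log\rho(c_i)$. Restricting $\varrho_X$ along the push-offs gives
$$A^+(X)=VX+O(|X|^2),\qquad A^-(X)=V^TX+O(|X|^2).$$
The representations of $\Gamma$ near $\rho_{\theta_0}$ with $\mu\mapsto\rho_\theta(\mu)$ are the small solutions of
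$$\operatorname{Ad}_{\rho_\theta(\mu)}A^+(X)=A^-(X).\tag{1}$$

The next lemma is a local form of the construction of Goldman [Go] and Weinstein [We].

**Lemma 2.2.** *Near $0\in\mathfrak g^n$ there is a $T$-invariant analytic symplectic form $\Omega$ with these properties.*

(a) *Its value at $0$ is $\Omega_0(A,A')=\sum_{i,j}(J^{-1})_{ij}\,A_i\cdot A'_j$.*

(b) *$(A^+)^*\Omega=(A^-)^*\Omega$.*

(c) *The moment map $\phi$ of the $T$-action, normalized by $\phi(0)=0$, vanishes at every representation near $0$ that kills $\lambda$.*

*Proof.* A tangent vector at $\rho$ is a cocycle $u:\pi_1\Sigma\to\mathfrak g$. Define
$$(u\cup v)[\gamma|\gamma']=u(\gamma)\cdot\operatorname{Ad}_{\rho(\gamma)}v(\gamma').$$
Since $\lambda$ is a product of commutators, there is a 2-chain $\kappa$ in the bar complex of $\pi_1\Sigma$ with $\partial\kappa=[\lambda]$. Put $\Omega'(u,v)=\frac12(u\cup v-v\cup u)(\kappa)$.

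Each term $[\gamma|\gamma']$ of $\kappa$ contributes the pullback of a fixed multiple of the 2-form $g^{-1}dg\cdot dg'\,g'^{-1}$ on $G\times G$. The differential of this multiple is $p_1^*\eta-m^*\eta+p_2^*\eta$. Here $p_1,p_2$ are the projections, $m$ is multiplication, and $\eta$ is a multiple of the Cartan 3-form. Hence $d\Omega'=\mathrm{ev}_\lambda^*\eta$.

Near $1\in G$ write $\eta=d\varpi$ with $\varpi$ analytic and conjugation invariant, and set $\Omega=\Omega'-\mathrm{ev}^*_\lambda\varpi$. This form is closed and invariant. At the trivial representation $d\,\mathrm{ev}_\lambda=0$, so there $\Omega$ is the cup product pairing of the capped-off surface. After a change of sign, if needed, this gives (a) and nondegeneracy.

For (b), the two push-offs of $\kappa$ differ by a 2-cycle of $\pi_1C$. This cycle bounds, since $H_2(C)=0$. The cocycle $u\cup v$ therefore has the same value on both push-offs. The correction terms agree because $\lambda^+=\lambda^-$.

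For (c), let $u(\gamma)=\xi-\operatorname{Ad}_{\rho(\gamma)}\xi$ be the vector field of the action. Then $u\cup v$ is the coboundary of $\gamma\mapsto-\xi\cdot v(\gamma)$, and $v\cup u$ is the coboundary of $\gamma\mapsto v(\gamma)\cdot\operatorname{Ad}_{\rho(\gamma)}\xi$. So $\Omega(u,v)=0$ whenever $v(\lambda)=0$. Thus $\phi$ is constant along smooth paths in the real algebraic set $\{\rho(\lambda)=1\}$. Near $0$, every point of this set is joined to $0$ within the set by a piecewise smooth path. ∎

Let $Q(z)=\frac12\langle-iJz,z\rangle$ for $z\in\mathbb C^n$.

**Proposition 2.3.** *Near $0\in\mathbb C^n$ there is a real analytic function*
$$S(z)=\tfrac12\langle(V+V^T)z,z\rangle+P(z)+O(|z|^6),$$
*invariant under $z\mapsto e^{i\alpha}z$, with $P$ homogeneous of degree four, such that $f_\tau=S+\tau Q$ has the following properties.*

(a) *The representations near $\rho_{\theta_0}$ that send $\mu$ into $T$ correspond homeomorphically to the pairs $(\tau,z)$ near $(\tau_0,0)$ with $\nabla f_\tau(z)=0$. Here $\mu\mapsto\rho_\theta(\mu)$ and $\tau=\cot(\theta/2)$.*

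(b) *The pair $(\tau,0)$ corresponds to $\rho_\theta$, and the other pairs correspond to irreducible representations.*

(c) *The Hessian of $f_\tau$ at $0$ is $H(\tau)$.*

(d) *If the representation corresponding to $(\tau,z)$ kills $\lambda$, then $Q(z)=0$.*

*Proof.* By Moser's method there is a $T$-equivariant analytic change of the coordinates $A$, tangent to the identity, that makes $\Omega$ the constant form $\Omega_0$. It changes neither the linear parts of $A^\pm$ nor the shape of (1). Put
$$Y=J^{-1}(A^+-A^-)=X+O(|X|^2),\qquad N=A^++A^-,$$
and use $Y$ as a coordinate in place of $X$.

Lemma 2.2(b) now says that the 1-form $\sum_i N_i\cdot dY_i$ is closed. So it equals $d\widetilde S$ for an invariant analytic function $\widetilde S$ with $\widetilde S(0)=0$. Write $Y=(h,z)$ and put $S(z)=\widetilde S(0,z)$. At $h=0$ the off-diagonal part of $N$ is $\nabla S(z)$. Since $N=(V+V^T)Y+O(|Y|^2)$ and $S$ is even, $S$ has the stated expansion.

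The diagonal part of (1) says that $h=0$. The off-diagonal part says that
$$e^{i\theta}(\nabla S+Jz)=\nabla S-Jz,$$
that is, $\nabla S=i\tau Jz$. This is the equation $\nabla f_\tau=0$, which proves (a). Part (c) is immediate.

If $z\neq0$, then $X$ is not fixed by $T$, so some $\varrho_X(x_i)$ is not diagonal. A nondiagonal element of $SU(1,1)$ preserves neither eigenline of $\rho_\theta(\mu)$. This gives (b).

In the new coordinates $\phi$ is a nonzero constant times $\langle iJ^{-1}u,u\rangle$, where $u$ is the off-diagonal part of $A$. At a solution, the off-diagonal part of $A^-$ is $\frac12(i\tau-1)Jz$. So $\phi(A^-)$ is a nonzero constant times $(1+\tau^2)Q(z)$, and (d) follows from Lemma 2.2(c). ∎

**Corollary 2.4.** *If $\omega$ is not active, then $Q(z)=0$ and $f_\tau(z)=0$ at every critical pair $(\tau,z)$ near $(\tau_0,0)$.*

*Proof.* All nearby representations kill $\lambda$, so $Q=0$ at all nearby critical pairs. These pairs form a real analytic set. Each of them is therefore joined to $(\tau_0,0)$ by a piecewise smooth path of nearby critical pairs. Along such a path $df=Q\,d\tau=0$. ∎

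## 3. The Conley index and the spectral flow

We use the Conley index for flows that commute with the circle action on $\mathbb C^m$; see [Fl] and [Ba]. We need three standard facts.

- The index of an isolating neighborhood is unchanged by small perturbations of the flow.
- The index of a disjoint union of isolated invariant sets is the wedge of their indices.
- The index of a hyperbolic fixed point is the one-point compactification of its unstable space.

The integer in the next lemma is of the kind used to define Frøyshov invariants; compare [Ma].

**Lemma 3.1.** *Let $g$ be a smooth circle-invariant function near a closed ball $U\subset\mathbb C^m$ centered at $0$. Suppose that $0$ is its only critical point in $U$. Then there is an integer $d(g)$ with the following property. Let $g'$ be smooth, invariant and sufficiently $C^1$-close to $g$. If $0$ is a nondegenerate critical point of $g'$, and all critical points of $g'$ in $U$ have the same value, then the Morse index of $g'$ at $0$ is $d(g)$.*

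*Proof.* The only complete orbit of $-\nabla g$ in $U$ is $\{0\}$, so $U$ is an isolating neighborhood. Let $I$ be its index. Its reduced rational Borel cohomology is a module over $\mathbb Q[u]$, where $\deg u=2$. Let $d(g)$ be the least degree of a class that is not torsion.

The ball $U$ also isolates the flow of $-\nabla g'$, with the same index $I$. A nonconstant complete orbit in $U$ would join critical points of different values. So the maximal invariant set in $U$ is the critical set of $g'$. This set is the disjoint union of $\{0\}$ and a compact set $Z$ on which the circle acts freely. Hence $I$ is the wedge of the indices of $\{0\}$ and $Z$.

By the Thom isomorphism, the first summand has free cohomology of rank one, generated in the degree of the Morse index. The second comes from an index pair on which the circle acts freely. Its cohomology vanishes in large degrees and so is torsion. The Morse index therefore equals $d(g)$. ∎

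**Theorem 3.2.** *Suppose that the signature jumps at $\omega$ and that $\omega$ is not active. Then $0$ is not an isolated critical point of $f_{\tau_0}$. Consequently $\rho_{\theta_0}$ is a limit of irreducible $SU(1,1)$-representations that agree with it on $\mu$ and $\lambda$.*

*Proof.* Suppose that $0$ is isolated, and take $g=f_{\tau_0}$ on a small ball. By Corollary 2.4, Lemma 3.1 applies to $g'=f_\tau$ for all $\tau\ne\tau_0$ near $\tau_0$. So $H(\tau)$ has the same number of negative eigenvalues on both sides of $\tau_0$, a contradiction. The last statement follows from Proposition 2.3, since all nearby representations kill $\lambda$. ∎

**Note.** Whether or not $\omega$ is active, a jump of the signature thus gives irreducible $SL(2,\mathbb R)$-deformations, for every knot. This extends [Li, Theorem 1.1], which assumes that the order is odd.

The same lemma, applied at a smaller scale, detects the higher forms.

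**Theorem 3.3.** *Suppose that, for some $k\ge1$, we have $s_k\ne0$ and $0$ is the only critical point of the restriction of $P$ to $W_k$. Then $\omega$ is active.*

*Proof.* Call an index $\alpha$ high if $\nu_\alpha=O(t^k)$, and low otherwise. For small $t\neq0$ define $\delta>0$ by $\delta^2=|t|^{k-1/2}$, and substitute
$$z=\delta\Big(\sum_{\rm low}\xi_\alpha e_\alpha(t)+\sum_{\rm high}\zeta_\alpha e_\alpha(t)\Big).$$
Then
$$\delta^{-4}f_\tau=\tfrac12\sum_{\rm low}\frac{\nu_\alpha}{\delta^2}|\xi_\alpha|^2+\tfrac12\sum_{\rm high}\frac{\nu_\alpha}{\delta^2}|\zeta_\alpha|^2+R_t(\xi,\zeta).$$
As $t\to0$, the function $R_t$ tends to $P$ in $C^2$ on bounded sets. The low coefficients $\nu_\alpha/\delta^2$ tend to infinity in absolute value, and the high ones tend to $0$.

By the contraction principle, for $|\zeta|\le2$ the equation $\partial f_\tau/\partial\xi=0$ has a unique solution $\xi(\zeta)$ with $|\xi|\le 1$, and this solution tends to $0$ in $C^1$. Substituting it into $\delta^{-4}f_\tau$ gives an invariant function $g_t(\zeta)$, which tends to $P|_{W_k}$ in $C^1$. The critical points of $g_t$ give critical points of $f_\tau$. Its Hessian at $0$ is diagonal, with the high coefficients as entries.

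If $\omega$ is not active, all critical values of $g_t$ vanish by Corollary 2.4. Lemma 3.1 then shows that the number of negative high eigenvalues does not depend on the sign of $t$. By Lemma 1.1(b), $s_k=0$. ∎

## 4. A curve on which the meridian moves

In this section we work with $SL(2,\mathbb C)$-characters. A real irreducible character comes from $SU(2)$ or from $SL(2,\mathbb R)$ [MS, Proposition III.1.1]. It comes from $SU(2)$ exactly when there are elements $a,b$ with $|\operatorname{tr}a|<2$ and $\operatorname{tr}[a,b]<2$. So the irreducible $SU(2)$-characters form an open subset of the real characters.

We recall the theorem of Heusener and Kroll. Present $K$ as the closure of a braid $\beta$ on $k$ strands. Let $F$ be the free group on $x_1,\dots,x_k$, and let
$$F'=\langle x_1,\dots,x_k,y_1,\dots,y_k\mid x_1\cdots x_k=y_1\cdots y_k\rangle .$$
There are two retractions $F'\to F$, given by $y_i\mapsto x_i$ and by $y_i\mapsto\beta(x_i)$.

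For $|c|<2$, the irreducible $SU(2)$-characters of $F'$ with trace $c$ on all the generators form a manifold $M^c$ of dimension $4k-6$. The retractions define submanifolds $L_0^c$ and $L_1^c$ of dimension $2k-3$. Their intersection is the set of irreducible $SU(2)$-characters of $\Gamma$ with meridian trace $c$.

**Theorem 4.1** ([HK]). *If $c=2\cos(\theta/2)$ and $\Delta(e^{i\theta})\ne0$, then $L_0^c\cap L_1^c$ is compact, and the intersection number of $L_0^c$ and $L_1^c$ is $\pm\frac12\sigma(e^{i\theta})$.*

The intersection need not be finite. Modulo 2, however, it can be replaced by algebraic curves. The proof uses dynamic intersections [Fu, Chapter 11]. The idea of comparing real and complex counts modulo 2 in this setting is taken from [Li].

**Proposition 4.2.** *The character variety of $\Gamma$ contains finitely many irreducible curves $\mathcal X_j$, each defined over $\mathbb R$ and with nonconstant meridian trace, such that for all but finitely many $c=2\cos(\theta/2)\in(-2,2)$,*
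$$\tfrac12\sigma(e^{i\theta})\equiv\sum_j\#\{\text{irreducible $SU(2)$-characters on $\mathcal X_j$ with meridian trace }c\}\pmod 2 .$$

*Proof.* Let $\mathcal M$ be the variety of characters of $F'$ on which all the generators have a common trace, denoted $c$. Embed it in $\mathbb C^D$ by trace functions. The retractions define subvarieties $\mathcal L_0$ and $\mathcal L_1$, whose intersection is the character variety of $\Gamma$. At the points of $L_0^c$ and $L_1^c$ these varieties are smooth and $c$ is a submersion, because the linearized equations are the complexifications of those for $SU(2)$.

Let $\mathcal P$ be the set of pairs $(a,b)\in\mathcal L_0\times\mathcal L_1$ with $c(a)=c(b)$ at which this smoothness holds, and at which the following condition holds as well. The tangent space $E_a$ at $a$ to the level set of $c$ in $\mathcal M$ is nondegenerate for the standard symmetric bilinear form on $\mathbb C^D$. These conditions are Zariski open, and they hold on each $L_0^c\times L_1^c$. We have $\dim\mathcal P=4k-5$ and $\dim E_a=4k-6$. The orthogonal projection $\mathrm{pr}_a$ onto $E_a$ is a regular function of $a$.

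For $v\in\mathbb R^D$ put
$$Z=\{(a,b,\varepsilon)\in\mathcal P\times\mathbb C^*:\ \mathrm{pr}_a(b-a-\varepsilon v)=0\}.$$
The left side of this equation is a submersion onto $E_a$ in the variable $v$. So for generic $v$ the set $Z$ is a smooth surface, possibly empty, defined over $\mathbb R$. Its closure in $\mathcal P\times\mathbb C$ meets $\{\varepsilon=0\}$ in a union of irreducible curves. Let $C_j$ be those on which $c$ is not constant.

By generic smoothness and conservation of number, there are integers $m_j$ such that the following holds for all but finitely many $c$. For small $\varepsilon\ne0$, the fiber of $Z$ over $(c,\varepsilon)$ is cut out transversally. As $\varepsilon\to0$, exactly $m_j$ of its points tend to each point of $C_j$ over $c$.

Fix such a real $c$, not corresponding to a root of $\Delta$. Regard the compact set $I^c=L_0^c\cap L_1^c$ as lying on the diagonal of $M^c\times M^c$. Near the diagonal, the section $\mathrm{pr}_a(b-a)$ vanishes only on the diagonal, and it does so transversally. So the intersection number of $L_0^c$ and $L_1^c$ is congruent modulo 2 to the number of real points of $Z$ near $I^c$ over $(c,\varepsilon)$, for small real $\varepsilon\neq0$.

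As $\varepsilon\to0$ these real points tend to points of $I^c\cap\bigcup C_j$. The nonreal points that tend to a given real point come in conjugate pairs. The intersection number is therefore congruent to
$$\sum_j m_j\,\#(C_j\cap I^c).$$

A curve $C_j$ that is not contained in the diagonal, or is not defined over $\mathbb R$, contributes for only finitely many $c$. Discard these curves and those with $m_j$ even. Let the $\mathcal X_j$ be the closures of the rest, and apply Theorem 4.1. ∎

**Theorem 4.3.** *Suppose that $\omega$ has odd order. Then $\rho_{\theta_0}$ is a limit of irreducible $SU(1,1)$-representations whose characters lie on one irreducible algebraic curve, and whose meridian traces differ from that of $\rho_{\theta_0}$.*

*Proof.* Let $c_0=2\cos(\theta_0/2)$. By Lemma 1.1(c), $\frac12\sigma$ changes parity at $\omega$. So for one of the curves $\mathcal X=\mathcal X_j$ and arbitrarily small $\delta>0$, the total number of irreducible $SU(2)$-characters on $\mathcal X$ with meridian trace $c_0+\delta$ or $c_0-\delta$ is odd.

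Characters of $SU(2)$ are bounded. So these characters lie on real half-branches issuing from real points of the normalization of $\mathcal X$ over $c_0$. Each such point has two half-branches. Each half-branch contains exactly one point of trace $c_0\pm\delta$. By semialgebraicity, a short half-branch consists either entirely of irreducible $SU(2)$-characters or of none.

Since the count is odd, there is a point at which exactly one of the two half-branches consists of irreducible $SU(2)$-characters. The character $\chi$ at that point comes from $SU(2)$, by compactness. It is not irreducible, since the irreducible $SU(2)$-characters are open among real characters. So $\chi$ is abelian with meridian trace $c_0$, and hence is the character of $\rho_{\theta_0}$.

The curve $\mathcal X$ contains only finitely many reducible characters. The other half-branch therefore consists of irreducible $SL(2,\mathbb R)$-characters. Realize them in $SU(1,1)$ with $\mu\mapsto\rho_\theta(\mu)$.

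The diagonal entries of $\rho(\gamma)$ are determined linearly by the traces of $\gamma$ and $\mu\gamma$. So they converge to those of $\rho_{\theta_0}(\gamma)$, which have modulus one. In $SU(1,1)$ this forces the off-diagonal entries to tend to $0$. ∎

## 5. Active roots

We say that $0$ is a **strict boundary slope** if the exterior of $K$ contains an essential surface with nonempty boundary of slope $0$ that is not a union of fibers of a fibration. We need two consequences of Culler–Shalen theory ([CS] and [CGLS, sections 1.2 and 1.3]). They concern an irreducible curve of characters that contains an irreducible character.

- If the traces of all peripheral elements are constant on the curve, then $K$ is not small.
- If the trace of $\lambda$ is constant on the curve and the trace of $\mu$ is not, then $0$ is a strict boundary slope.

**Theorem 5.1.** *Let $\omega$ be a root on the unit circle of the Alexander polynomial of a knot $K\subset S^3$. Then $\omega$ is active in each of the following cases.*

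(a) *The signature jumps at $\omega$, and $K$ is small.*

(b) *The order of $\omega$ is odd, and its nullity is one.*

(c) *The order of $\omega$ is odd, and $0$ is not a strict boundary slope.*

(d) *The form $B_1$ is definite.*

(e) *For some $k$, $s_k\ne0$ and $0$ is the only critical point of $P|_{W_k}$.*

*Proof.* Case (e) is Theorem 3.3. In the other cases, suppose that $\omega$ is not active.

(a) Theorem 3.2 gives irreducible characters with a fixed restriction to the boundary. They converge to a reducible character, so there are infinitely many of them. Infinitely many of them lie in one irreducible algebraic set on which the peripheral traces are constant. That set contains a curve through an irreducible character. So $K$ is not small.

(b) Let $e$ be a unit vector spanning $W_1$, and write $z=we+y$ with $y\perp e$. The component of $\nabla f_\tau=0$ orthogonal to $e$ has a unique small solution $y(\tau,w)$, which is analytic and equivariant. Substituting it into $f_\tau$ gives an invariant analytic function of $w$, and hence an analytic function $g(\tau,r)$ of $\tau$ and $r=|w|^2$.

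We have $g(\tau,0)=0$. For $\tau\ne\tau_0$ we also have $\partial_rg(\tau,0)\ne0$, because $H(\tau)$ is invertible. The nonzero critical points of $f_\tau$ correspond to the solutions $r>0$ of $\partial_rg=0$.

By Theorem 4.3 there is such a solution $(\tau,r_1)$, arbitrarily near $(\tau_0,0)$, with $\tau\ne\tau_0$. By Corollary 2.4, $g(\tau,r_1)=0$. The function $g(\tau,\cdot)$ thus vanishes at both ends of $[0,r_1]$, but not identically. It therefore has a nonzero critical value in the interior. This contradicts Corollary 2.4.

(c) All but finitely many of the representations in Theorem 4.3 kill $\lambda$. So $\operatorname{tr}\lambda=2$ on the whole curve, while $\operatorname{tr}\mu$ is not constant. Hence $0$ is a strict boundary slope.

(d) Here $W_2=0$ and $s_1=\pm\dim W_1\neq 0$, so the signature jumps. Theorem 3.2 gives nonzero critical points $z_m\to0$ of $f_{\tau_0}$, and $Q(z_m)=0$ by Corollary 2.4. Any limit $z$ of the unit vectors $z_m/|z_m|$ lies in $W_1$. By Lemma 1.1(a), $B_1(z,z)=2Q(z)=0$, which contradicts definiteness. ∎

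**Note.** A simple root satisfies both (b) and (d), so for knots in $S^3$ we recover the theorem of [HZ].

## 6. Dehn surgery

Let $\widetilde G$ be the universal cover of $G$. The passage from representations to orderings below follows [CD].

**Theorem 6.1.** *If $K$ has an active root, then there is $a>0$ with the following properties. For every rational $r$ with $0<|r|<a$, the group $\pi_1(S^3_r(K))$ has an irreducible $SL(2,\mathbb R)$-representation that lifts to $\widetilde G$. For every rational $r$ with $|r|<a$, this group is left-orderable.*

*Proof.* By the curve selection lemma there is a path of representations $\rho^s$ with $\rho^0=\rho_{\theta_0}$ and $\rho^s(\mu)\in T$, such that $\rho^s(\lambda)\ne1$ for $s>0$. Since $\lambda$ commutes with $\mu$, we have $\rho^s(\lambda)\in T$. For small $s>0$ the representation $\rho^s$ is irreducible, by Proposition 2.3(b).

Identify the preimage of $T$ in $\widetilde G$ with $\mathbb R$, so that $x$ covers $\mathrm{diag}(e^{ix},e^{-ix})$. The center of $\widetilde G$ is then $\pi\mathbb Z$. Lift $\rho^0$ to the abelian representation with $\mu\mapsto\theta_0/2$, and lift the path starting there. Then $\mu$ and $\lambda$ go to continuous real functions $x(s)$ and $y(s)$. For small $s$ they satisfy
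$$0<x(s)<\pi,\qquad y(0)=0,\qquad y(s)\ne0\ \text{ for }s>0 .$$
Multiplying by the central homomorphism with $\mu\mapsto-\pi$ gives a second path, with values $x(s)-\pi$ and $y(s)$.

The functions $-y/x$ and $-y/(x-\pi)$ vanish at $s=0$ and have opposite signs for $s>0$. Together they take every value $r$ with $0<|r|<a$, for some $a\in(0,1)$. If $r=p/q$ is such a value, the corresponding representation into $\widetilde G$ kills $\mu^p\lambda^q$. This proves the first assertion.

For $r\neq 0$ the slope is not an integer, so $S^3_r(K)$ is irreducible [GL]. The manifold $S^3_0(K)$ is irreducible by [Ga]. A closed orientable irreducible 3-manifold has left-orderable fundamental group as soon as that group has a nontrivial homomorphism to a left-orderable group [BRW, Theorem 1.1]. We use $\widetilde G$ when $r\ne0$, and $\mathbb Z$ when $r=0$. ∎

**Corollary 6.2.** *Suppose that the signature function of $K$ is nonzero at some point that is not a root of $\Delta$. If $K$ is small, or if its complexified Alexander module is cyclic, then the conclusions of Theorem 6.1 hold. The second alternative includes all knots of tunnel number one.*

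*Proof.* The signature vanishes near $1$, so it jumps at some root $\omega$. If $K$ is small, apply Theorem 5.1(a). If the module is cyclic, then $\omega$ has nullity one. The single vanishing eigenvalue must then change sign, so the order is odd, and Theorem 5.1(b) applies.

A knot of tunnel number one has a two-generator group. One of the two generators can be chosen in the commutator subgroup, and it then generates the Alexander module. ∎

**Corollary 6.3.** *Let $K$ be a nontrivial L-space knot. The conclusions of Theorem 6.1, and hence Liu's conjecture, hold for $K$ if $K$ is small, or has tunnel number one, or does not have $0$ as a strict boundary slope. In particular they hold for every nontrivial Berge knot.*

*Proof.* The polynomial $\Delta$ has a root of odd order on the unit circle [Li, Corollary 1.4]; here is a short argument. Write $\Delta(e^{i\theta})=\sum_{|j|\le d}a_je^{ij\theta}$, with $a_j=a_{-j}$, $a_d\ne0$ and $\Delta(1)=1$. By [OS], $d\ge1$ and every nonzero $a_j$ is $\pm1$. Without a root of odd order we would have $\Delta\ge0$ on the circle. Averaging over the translates of $\theta$ by multiples of $2\pi/d$ would give $a_0+2a_d\cos d\theta\ge0$ for all $\theta$, which is impossible.

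The signature jumps at this root by Lemma 1.1(c). Now apply (a), (b) or (c) of Theorem 5.1. Berge knots have tunnel number one. ∎

**Note.** Our arguments leave one situation open. Suppose that a root of odd order is not active. Then its nullity is at least two, and two different families of irreducible $SU(1,1)$-representations converge to $\rho_{\theta_0}$, both killing $\lambda$. On one the meridian trace is constant (Theorem 3.2), and on the other it varies (Theorem 4.3). A counterexample to Liu's conjecture would have to show this behavior at every root of odd order on the unit circle. We do not know how to exclude it for all L-space knots.

## REFERENCES

[Ba] T. Bartsch, *Topological methods for variational problems with symmetries*, Lecture Notes in Math. 1560, Springer, 1993.

[BGW] S. Boyer, C. Gordon and L. Watson, *On L-spaces and left-orderable fundamental groups*, Math. Ann. 356 (2013).

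[BRW] S. Boyer, D. Rolfsen and B. Wiest, *Orderable 3-manifold groups*, Ann. Inst. Fourier 55 (2005).

[CD] M. Culler and N. Dunfield, *Orderability and Dehn filling*, Geom. Topol. 22 (2018).

[CGLS] M. Culler, C. Gordon, J. Luecke and P. Shalen, *Dehn surgery on knots*, Ann. of Math. 125 (1987).

[CS] M. Culler and P. Shalen, *Varieties of group representations and splittings of 3-manifolds*, Ann. of Math. 117 (1983).

[DR] N. Dunfield and J. Rasmussen, *A unified Casson–Lin invariant for the real forms of SL(2)*, arXiv:2209.03382.

[FK] C. Frohman and E. Klassen, *Deforming representations of knot groups in SU(2)*, Comment. Math. Helv. 66 (1991).

[Fl] A. Floer, *A refinement of the Conley index and an application to the stability of hyperbolic invariant sets*, Ergodic Theory Dynam. Systems 7 (1987).

[Fu] W. Fulton, *Intersection theory*, Springer, 1984.

[Ga] D. Gabai, *Foliations and the topology of 3-manifolds III*, J. Differential Geom. 26 (1987).

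[GL] C. Gordon and J. Luecke, *Only integral Dehn surgeries can yield reducible manifolds*, Math. Proc. Cambridge Philos. Soc. 102 (1987).

[Go] W. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. 54 (1984).

[He] C. Herald, *Existence of irreducible representations for knot complements with nonconstant equivariant signature*, Math. Ann. 309 (1997).

[HK] M. Heusener and J. Kroll, *Deforming abelian SU(2)-representations of knot groups*, Comment. Math. Helv. 73 (1998).

[HZ] C. Herald and X. Zhang, *A note on orderability and Dehn filling*, Proc. Amer. Math. Soc. 147 (2019).

[Ka] T. Kato, *Perturbation theory for linear operators*, Springer, 1966.

[KK] P. Kirk and E. Klassen, *The spectral flow of the odd signature operator and higher Massey products*, Math. Proc. Cambridge Philos. Soc. 121 (1997).

[Li] Y. Liu, *Deforming abelian elliptic SL(2,ℝ)-representations of knot groups*, arXiv:2510.19748.

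[Ma] C. Manolescu, *Pin(2)-equivariant Seiberg–Witten Floer homology and the triangulation conjecture*, J. Amer. Math. Soc. 29 (2016).

[MS] J. Morgan and P. Shalen, *Valuations, trees, and degenerations of hyperbolic structures I*, Ann. of Math. 120 (1984).

[OS] P. Ozsváth and Z. Szabó, *On knot Floer homology and lens space surgeries*, Topology 44 (2005).

[Tr] A. Tran, *SL₂(ℝ)-representations and left-orderable surgeries of (−2,3,2n+1)-pretzel knots*, arXiv:2511.10606.

[We] A. Weinstein, *The symplectic structure on moduli space*, in The Floer Memorial Volume, Birkhäuser, 1995.

[Zh] B. Zhao, *Left-orderability in Dehn fillings of pseudo-Anosov mapping tori*, arXiv:2604.04629.
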